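# Linear orders in an entangled choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the entangled choice game of Makowski and Piotrowski has an optimal strategy that ranks the foods linearly. A ranking valid in every context exists if and only if no two of Nature's frequencies are equal and at least $1/4$. On part of the exceptional set, a player who ranks every pair must be intransitive. These results hold for every visibility of the entangled state above $\sqrt2/3$. We also extend the game to $n$ foods, where the sharp threshold is $\sqrt{(n-1)(n-2)}/n$.

## 1 Introduction

This paper concerns the game introduced by Makowski and Piotrowski in [1]. A cat is offered pairs taken from three foods and wants a balanced diet. The offer and the choice are produced by measurements on an EPR pair. From 10,000 randomly sampled tactics, the authors concluded that a transitive optimal strategy exists for all of Nature's frequencies, and that intransitive ones cover a smaller region than in the classical game. They asked whether this persists in richer models.

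We prove their conclusion on transitive strategies and strengthen it by requiring a strict linear order. We find exactly where the stronger requirement can be met (Theorems 1 and 2). For the context-independent notion of preference it fails on three segments, which sampling cannot detect. On part of these segments a cycle is the only complete optimal preference. We also obtain sharp classical and quantum limits on the frequencies compatible with such cycles (Theorem 3). Finally, we answer the question about richer models for a family of games with any number of foods and a noisy shared state (Theorem 4).

## 2 Intransitivity

We call a strict preference relation *complete* if it ranks every pair, and *linear* if it is complete and transitive. On three elements a complete relation is either linear or a *cycle*. A transitive relation may leave pairs unranked, so linearity is the stronger property.

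Whether optimal behaviour can be transitive depends on the rules of the game. In the classical cat's dilemma, a transitive optimal strategy exists whenever any optimal strategy does [2]. With pure one-qubit strategies this fails in a central region of frequencies [3]. Intransitive strategies with no transitive substitute were later called *relevant* [4], and they also arise when two cats divide the foods between them [5, 6]. We know of no exact treatment of the entangled game of [1], nor of an extension of it to more foods.

## 3 Description of the model

We state the rules for $n\ge3$ foods, numbered $0,\dots,n-1$. The game of [1] is the case $n=3$. Nature selects food $i$ with frequency $q_i$. A partner $j\ne i$ is drawn uniformly, and the cat eats one of the two. A strategy is *optimal* if each food makes up $1/n$ of the diet.

### 3.1 Mathematical model

Let $(1+u_{ij})/2$ be the probability that the cat takes $i$ when Nature selected $i$ and the partner is $j$. The two preference relations of [1] are

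$$\text{type 1: } i\succ j\iff u_{ij}>0>u_{ji},\qquad\quad \text{type 2: } i\succ j\iff u_{ij}>u_{ji}.$$

A strategy that is linear of type 1 is also linear of type 2.

Put $F_{ij}=q_iu_{ij}-q_ju_{ji}=-F_{ji}$. The share of food $i$ in the diet is

$$\frac1{2(n-1)}\sum_{j\ne i}\big[q_i(1+u_{ij})+q_j(1-u_{ji})\big].$$

Hence a strategy is optimal if and only if

$$\sum_{j\ne i}F_{ij}=\lambda(1-nq_i)\quad\text{for all } i,\qquad \lambda=\frac{n-2}{n}.\tag{1}$$

### 3.2 Example of an optimal strategy

In the classical model the $u_{ij}\in[-1,1]$ are arbitrary. The following construction starts from a gradient flow, a standard device in ranking theory [7].

**Proposition 1.** *If $q$ is uniform, no optimal strategy is linear of either type. Otherwise, for every $\eta>0$ there is an optimal strategy that is linear of type 1 and satisfies $u_{ij}^2+u_{ji}^2<(\lambda+\eta)^2$ for all $i\neq j$.*

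*Proof.* For uniform $q$, the top food $i$ of a linear order has $\sum_jF_{ij}>0$, contrary to (1).

Otherwise assume $\eta<1-\lambda$, and number the foods so that $q_0\le\dots\le q_{n-1}$. The numbers $F_{ij}=\lambda(q_j-q_i)$ solve (1). For each pair $i<j$ with $q_i=q_j>0$, choose $k$ with $q_k\ne q_i$ and add $\varepsilon>0$ to $F_{ij},F_{jk},F_{ki}$, keeping antisymmetry. This preserves (1). For small $\varepsilon$ we have $0<F_{ij}<(\lambda+\eta/2)q_j$ whenever $i<j$ and $q_j>0$.

For $i<j$ set $u_{ij}=\delta$. Set $u_{ji}=-(F_{ij}-\delta q_i)/q_j$ if $q_j>0$, and $u_{ji}=-\delta$ if $q_j=0$. For small $\delta>0$ this strategy has all the required properties. ∎

## 4 Quantum model

### 4.1 Three foods

In [1], Nature measures one qubit of an EPR pair in one of three mutually unbiased bases, and the outcome fixes the offered pair. The cat applies a tactic $H\in SU(2)$, with Euler–Rodrigues parameters $(x_1,\dots,x_4)\in S_3$, to the other qubit. It then measures in the basis assigned to the offered pair.

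We also allow white noise. The shared state is the EPR state with weight $v\in(0,1]$, called the *visibility*, and is maximally mixed otherwise. This multiplies every $u_{ij}$ by $v$. The conditional probabilities computed in [1, Sec. 4] give

$$\begin{aligned}
u_{01}&=v(x_1^2+x_2^2-x_3^2-x_4^2), & u_{02}&=2v(x_1x_3-x_2x_4),\\
u_{10}&=-2v(x_1x_3+x_2x_4), & u_{12}&=2v(x_1x_2-x_3x_4),\\
u_{20}&=2v(x_1x_2+x_3x_4), & u_{21}&=v(x_2^2+x_4^2-x_1^2-x_3^2).
\end{aligned}$$

In the orthogonal coordinates $(y_0,y_1,y_2,y_3)=(x_2+x_3,\;x_1-x_4,\;x_2-x_3,\;x_1+x_4)/\sqrt2$, these become

$$u_{ij}=2v\,(y_iy_k+\epsilon_{ijk}\,y_jy_3),\qquad \{i,j,k\}=\{0,1,2\},\tag{2}$$

where $\epsilon$ is the Levi-Civita symbol with $\epsilon_{012}=1$. Permuting the foods amounts to permuting $y_0,y_1,y_2$ and multiplying $y_3$ by the sign of the permutation. We may therefore relabel the foods freely.

Put $\rho=2/(1+a^2+b^2+c^2)$. In the *linear chart* $y\propto(a,1,-c,b)$, formula (2) reads

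$$\begin{aligned}
u_{01}&=v\rho(b-ac), & u_{02}&=v\rho(a+bc), & u_{12}&=v\rho(a-bc),\\
u_{10}&=-v\rho(c+ab), & u_{20}&=-v\rho(c-ab), & u_{21}&=-v\rho(b+ac).
\end{aligned}\tag{3}$$

In the *cyclic chart* $y\propto(a,b,c,1)$, it reads

$$\begin{aligned}
u_{01}&=v\rho(b+ac), & u_{12}&=v\rho(c+ab), & u_{20}&=v\rho(a+bc),\\
u_{10}&=-v\rho(a-bc), & u_{21}&=-v\rho(b-ac), & u_{02}&=-v\rho(c-ab).
\end{aligned}\tag{4}$$

Both the type 1 order $0\succ1\succ2$ and the type 1 cycle $0\succ1\succ2\succ0$ require $u_{01}-u_{21}=4vy_1y_3>0$, so they lie within the charts. The order holds in (3), and the cycle holds in (4), exactly on the set

$$\Omega=\{(a,b,c):\ a,b,c>0,\ \ a>bc,\ \ b>ac,\ \ c>ab\}.$$

On $\Omega$ we have $b>ac>a^2b$, so $a<1$. Likewise $b,c<1$.

### 4.2 Any number of foods

We replace the Pauli matrices by anticommuting observables, as in Tsirelson's construction [8]. Fix $N\ge n(n-2)$ and let $\gamma_1,\dots,\gamma_N$ be anticommuting Hermitian involutions on $\mathbb C^D$, where $D=2^{\lfloor N/2\rfloor}$. For $x\in\mathbb R^N$ write $\gamma(x)=\sum_l x_l\gamma_l$. The players share a maximally entangled state $D^{-1/2}\sum_k|kk\rangle$ with visibility $v$.

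Choose mutually orthogonal subspaces $V_0,\dots,V_{n-1}\subset\mathbb R^N$ of dimension $n-2$. In $V_i$, let the unit vectors $w_{ij}$ ($j\ne i$) be the vertices of a regular simplex centred at the origin. To offer food $i$, Nature performs the measurement with effects $(I+\gamma(w_{ij}))^T/(n-1)$. Each partner $j$ then has probability $1/(n-1)$ and leaves the cat in the state $(I+v\gamma(w_{ij}))/D$.

Fix orthonormal vectors $g_{ij}$ ($i<j$) and put $g_{ji}=-g_{ij}$. The cat applies a unitary tactic $U$ and measures $\gamma(g_{ij})$, taking $i$ on outcome $+1$. For $n=N=3$, with the labelling of axes used in [1], this is the game of Section 4.1.

Let $\gamma(r_{ij})$ be the projection of $U^\dagger\gamma(g_{ij})U$ onto $\gamma(\mathbb R^N)$ in the normalised trace inner product. Then

$$u_{ij}=v\langle r_{ij},w_{ij}\rangle,\qquad r_{ji}=-r_{ij}.\tag{5}$$

Call a family of vectors *contractive* if its Gram matrix is at most $I$. The family $(r_{ij})_{i<j}$ is contractive, being the projection of an orthonormal one. If $N>\binom n2$, every orthonormal family arises from some tactic. Indeed, it is the image of $(g_{ij})_{i<j}$ under a rotation, and rotations are implemented by products of the unitaries $\exp(\theta\gamma_k\gamma_l)$, $k\neq l$.

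## 5 Attainability of optimal strategies for three foods

Throughout this section $\sqrt2/3<v\le1$. Equivalently, $\kappa=1/(3v)$ satisfies $1/3\le\kappa<1/\sqrt2$. Theorem 4 shows that the lower bound on $v$ cannot be reduced.

### 5.1 Optimal strategies

We locate optimal tactics by a winding-number argument. Let

$$K=\{(a,b,c)\in[0,1]^3:\ a\ge bc,\ b\ge ac,\ c\ge ab\}.$$

**Lemma 1.** *Let $(X,Y):K\to\mathbb R^2$ be continuous. Let $\alpha,\beta$ be paths in $K$ from $P$ to $P'$, where $X(P)<X^*<X(P')$. Suppose that $Y<Y^*$ at every point of $\alpha$ with $X=X^*$, and $Y>Y^*$ at every point of $\beta$ with $X=X^*$. Then $(X,Y)=(X^*,Y^*)$ at some point of $\Omega$.*

*Proof.* The image of $\alpha$ avoids the closed upward ray from $(X^*,Y^*)$, and the image of $\beta$ avoids the closed downward ray. Both run from the left of this point to its right. So the image of the loop $\alpha\beta^{-1}$ winds once around it.

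For $(a,b,c)\in K$ and $\varepsilon>0$, the point $(a+\varepsilon,b+\varepsilon,c+\varepsilon)/(1+2\varepsilon)$ lies in $\Omega$. Indeed, $b+c\le1+bc\le1+a$ gives

$$(a+\varepsilon)(1+2\varepsilon)-(b+\varepsilon)(c+\varepsilon)=a-bc+\varepsilon(1+2a-b-c)+\varepsilon^2>0,$$

and the other two inequalities are symmetric. Letting $\varepsilon\to\infty$ contracts the loop through $\Omega$ to $(\frac12,\frac12,\frac12)\in\Omega$. Its image must meet $(X^*,Y^*)$ during this contraction. ∎

Our paths run along the edges of $K$, with parameter $s\in[0,1]$. Put $S=2s/(1+s^2)$ and $C=(1-s^2)/(1+s^2)$. Then $(C,S)$ lies on a quarter of the unit circle, so $S+C\ge1$. Comparing each half of this arc with its chord gives

$$C+(\sqrt2-1)S\ge1\ \text{ if } S\le\tfrac1{\sqrt2},\qquad S+(\sqrt2-1)C\ge1\ \text{ if } C\le\tfrac1{\sqrt2}.\tag{6}$$

In the linear chart set $X=(F_{01}+F_{02})/v$ and $Y=(F_{02}+F_{12})/v$. By (3),

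$$\begin{aligned}
X&=\rho\,[\,q_0(a+b+bc-ac)+q_1(c+ab)+q_2(c-ab)\,],\\
Y&=\rho\,[\,q_0(a+bc)+q_1(a-bc)+q_2(b+c+ac-ab)\,].
\end{aligned}$$

The equations (1) sum to zero, so optimality is equivalent to

$$X=X^*:=\kappa(1-3q_0),\qquad Y=Y^*:=\kappa(3q_2-1).$$

On the six edges the values are as follows.

| Edge | $(a,b,c)$ | $X$ | $Y$ |
|---|---|---|---|
| $e_1$ | $(s,0,0)$ | $q_0S$ | $(q_0+q_1)S$ |
| $e_2$ | $(0,s,0)$ | $q_0S$ | $q_2S$ |
| $e_3$ | $(0,0,s)$ | $(q_1+q_2)S$ | $q_2S$ |
| $e_4$ | $(1,s,s)$ | $q_0+q_1S$ | $q_0+q_1C+q_2S$ |
| $e_5$ | $(s,1,s)$ | $q_0(S+C)+q_1S$ | $q_0S+q_2$ |
| $e_6$ | $(s,s,1)$ | $q_0S+q_1+q_2C$ | $q_0S+q_2(S+C)$ |

### 5.2 Transitive strategies of type 1

Define

$$E=\{q:\ q_i=q_j\ge\tfrac14\ \text{ for some } i\ne j\}.$$

This set consists of the segment from $(\frac12,\frac12,0)$ to $(\frac14,\frac14,\frac12)$ and its two images under permutations. These are the medians of the triangle formed by the midpoints of the sides of the simplex.

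**Theorem 1.** *An optimal tactic that is linear of type 1 exists if and only if $q\notin E$. It can be chosen so that a food with a smaller $q_i$ is always preferred to one with a larger $q_i$.*

*Proof of necessity.* Label the foods so that the order is $0\succ1\succ2$. On $\Omega$ both $X$ and $Y$ are positive, so $q_0<1/3<q_2$. If $q\in E$, then either $q_0=q_1=t$ or $q_1=q_2=t$, with $1/4\le t\le1/2$.

If $q_0=q_1=t$, then $Y^*=2X^*$. Direct expansion gives

$$Y-2X=\rho\,[\,(1-4t)\,b(1+a)-c(1-a)-2tbc\,],\tag{7}$$

which is negative on $\Omega$.

If $q_1=q_2=t$, then $X^*=2Y^*$. Now

$$2Y-X=\rho\,[\,a(1+c-2tb)+(4t-1)\,b(1-c)\,],$$

which is positive on $\Omega$. Both cases are therefore impossible.

*Proof of sufficiency.* Let $q\notin E$ and $q_0\le q_1\le q_2$. Then $q_1<q_2$, and either $q_0<q_1$ or $q_0=q_1<1/4$. We apply Lemma 1 with $P=(0,0,0)$ and $P'=(0,0,1)$, noting that $0<X^*<q_1+q_2=X(P')$.

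Take $\alpha=e_3$. Where $X=X^*$ on this edge,

$$(q_1+q_2)(Y^*-Y)=\kappa(q_2-q_1)>0.$$

If $q_0<q_1$, let $\beta$ follow $e_1$, then $e_4$, then $e_6$ backwards. If $q_0=q_1$, use $e_2$, $e_5$ and $e_6$ instead. It remains to check that $X=X^*$ implies $Y>Y^*$ on these edges. Put $d=1-3q_1=q_0+q_2-2q_1$. Since $Y^*-X^*=\kappa d$, the required inequality is $Y-X>\kappa d$.

*Edge $e_1$, with $q_0<q_1$.* The equality $X=X^*$ forces $q_0>0$, and $q_0(Y-Y^*)=\kappa(q_1-q_0)>0$.

*Edge $e_4$, with $q_0<q_1$.* Here $Y-X=q_1C+(q_2-q_1)S>0$, which suffices if $d\le0$. Let $d>0$. Since $q_2-q_1>d$, we have $Y-X\ge q_1C+dS$. If $S\ge1/\sqrt2$ or $q_1\ge d/\sqrt2$, this is at least $d/\sqrt2>\kappa d$. Otherwise (6) gives

$$Y-X\ge q_1(C+\sqrt2\,S)\ge q_1(1+S)>X=X^*\ge\kappa d.$$

*Edge $e_2$, with $q_0=q_1=t<1/4$.* The equality $X=X^*$ forces $t>0$, and $Y=(q_2/t)X^*>2X^*=Y^*$.

*Edge $e_5$, with $q_0=q_1=t$.* From $t(C+2S)=\kappa(q_2-t)$ we get $q_2>t+\sqrt2\,t(C+2S)$. Therefore

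$$Y-Y^*=Y-2X=q_2-t(2C+3S)>t\,[\,1-(2-\sqrt2)C-(3-2\sqrt2)S\,]\ge0.$$

*Edge $e_6$, in both cases.* If $q_2\le\sqrt2\,q_1$, then

$$Y^*\le\kappa(2q_2-q_1)\le\kappa\big(2-\tfrac1{\sqrt2}\big)q_2<q_2\le Y.$$

Now let $q_2>\sqrt2\,q_1$. From $q_1+q_2C\le X^*<(q_1+q_2-2q_0)/\sqrt2$ we obtain

$$q_2\big(\tfrac1{\sqrt2}-C\big)>\big(1-\tfrac1{\sqrt2}\big)q_1+\sqrt2\,q_0\ge\big(1+\tfrac1{\sqrt2}\big)q_0.$$

Thus $C<1/\sqrt2$, and (6) gives $S-\frac1{\sqrt2}\ge(\sqrt2-1)(\frac1{\sqrt2}-C)$. Combining the last two inequalities yields $q_2S>(q_0+q_2)/\sqrt2$. Hence

$$Y-X=q_2S-q_1>\frac{q_0+q_2}{\sqrt2}-q_1\ge\max\Big(0,\frac d{\sqrt2}\Big)\ge\kappa d.$$

Lemma 1 now gives an optimal tactic in $\Omega$. ∎

### 5.3 Transitive strategies of type 2

**Theorem 2.** *An optimal tactic that is linear of type 2 exists if and only if $q\ne(\frac13,\frac13,\frac13)$. For every $q$ there is an optimal tactic whose relations of both types are transitive.*

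*Proof.* By Theorem 1 we need only consider $q\in E$. Relabel so that $q_0=q_1=t\in[\frac14,\frac12]$, and use the linear chart with arbitrary real coordinates.

Since $|\kappa(1-3t)/t|\le\kappa<1$, there is $a_0\in(-1,1)$ with $2ta_0/(1+a_0^2)=\kappa(1-3t)$. The tactic $(a_0,0,0)$ is optimal. It has $u_{02}=u_{12}$, and all its other $u_{ij}$ vanish. Its type 1 relation is empty, and its type 2 relation is transitive with foods 0 and 1 tied. This proves the second assertion.

For $t=1/3$, linearity is excluded by Proposition 1. For $t\ne1/3$ we have $a_0\ne0$, so food 2 is strictly first or strictly last in the type 2 relation. It remains to break the tie. For $(a,b)$ near $(a_0,0)$ put

$$c=\frac{(1-4t)\,b(1+a)}{1-a+2tb},$$

so that $Y=2X$ by (7). At $b=0$ we have $X=2ta/(1+a^2)$, whose derivative at $a_0$ is nonzero. The implicit function theorem gives $a=a(b)$ with $X=X^*$, and these tactics are optimal. By (3) and (7),

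$$u_{01}-u_{10}=v\rho\,[\,b(1+a)+c(1-a)\,]=v\rho\,b\,[\,(2-4t)(1+a)-2tc\,].$$

This is nonzero for small $b\ne0$. For $t<1/2$ the first term in the last bracket dominates, and for $t=1/2$ the bracket equals $-c\ne0$. Food 2 keeps its position by continuity, so the relation is linear. ∎

### 5.4 Intransitive strategies

**Theorem 3.** *(a) If two frequencies equal $t\in(\frac14,\frac13]$, there is an optimal tactic whose type 1 relation is complete, and every such tactic gives a cycle.*

*(b) An optimal type 1 cycle requires $\max_i q_i<5/6$ in the classical model, and $\max_iq_i<(3+\sqrt3)/6\approx0.789$ in the quantum model. The first constant is sharp, and so is the second for $v\ge1/\sqrt3$.*

*Proof.* (a) By Theorem 1 it suffices to find an optimal point of $\Omega$ in the cyclic chart. For $t=1/3$, any $a=b=c\in(0,1)$ works.

Otherwise let $q_1=q_2=t$ and $q_0=p$, so that $t<p<2t$. Redefine $X=(F_{12}-F_{01})/v$ and $Y=(F_{20}-F_{12})/v$. Optimality means $X=Y=\mu$, where $\mu=\kappa(p-t)\in(0,t)$.

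Apply Lemma 1 with $\alpha=e_3$ and with $\beta$ formed from $e_1,e_4,e_6$. By (4), on $e_3$ we have $X=tS$ and $Y=(p-t)S$, so $Y<\mu$ where $X=\mu$. On $e_1$ we have $X=-tS$, and on $e_4$ we have $X=(t-p)S-tC$. Neither reaches $\mu$. On $e_6$,

$$X=t-pS,\qquad Y=t(S+C-1)+(p-t)C.$$

Suppose $X=\mu$ there. If $C\ge1/\sqrt2$, then $Y>\mu$ at once. Otherwise (6) gives $C\ge2(1-S)$, so $Y\ge t(1-S)$. Also $p(1-S)=p-t+\mu>2\mu$, so $t(1-S)>\mu$. Lemma 1 applies.

(b) Label the foods so that $q_0$ is largest and $0\succ1\succ2\succ0$. Classically, (1) gives

$$\tfrac13-q_1=F_{12}-F_{01}<F_{12}\le1-q_0.$$

Together with $q_1\le1-q_0$, this yields $q_0<5/6$. For sharpness take $q=(\frac56-\varepsilon,\frac16+\varepsilon,0)$, $(F_{01},F_{12},F_{20})=(\varepsilon,\frac16,\frac12)$ and $u_{ij}=-u_{ji}=F_{ij}/(q_i+q_j)$.

In the quantum model we may assume $q_0>3/4$. By (1),

$$\tfrac13(q_0+q_1-6q_0q_1)=q_0F_{12}-q_1F_{20}-(q_0-q_1)F_{01}.$$

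On $\Omega$, formula (4) gives $F_{20}\ge-q_0u_{02}$, $F_{01}\ge q_0u_{01}$, $u_{12}+u_{02}<2u_{01}$ and $-u_{21}<u_{01}$. The right side is therefore at most $q_0u_{01}(3q_1+q_2-q_0)$, which is negative. Hence

$$q_0<(6q_0-1)q_1\le(6q_0-1)(1-q_0),$$

and so $q_0<(3+\sqrt3)/6$.

For sharpness take the tactic $(0,0,s)$ and put $\sigma=vS<1/\sqrt3$. Equations (1) and $\sum q_i=1$ form a nonsingular linear system for $q$. Its solution has $q_0=1/(3-3\sigma)$, $q_1=1/(3+3\sigma)$ and $q_2>0$. Nearby tactics in $\Omega$ are therefore optimal for nearby frequencies. As $\sigma\uparrow1/\sqrt3$, we have $q_0\to(3+\sqrt3)/6$. ∎

## 6 Attainability for any number of foods

We need to turn a contractive family into an orthonormal one while keeping prescribed inner products. The next lemma is a rectangular form of a result of Ramachandran, Shu and Wang [9]: orthogonal matrices and contractions have the same possible strictly upper triangular parts. We include a proof.

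**Lemma 2.** *Let $h_1,\dots,h_M$ be a contractive family in a Euclidean space of dimension $N$. Let $W_1\supseteq\dots\supseteq W_M$ be subspaces with $\dim W_l\le N-l$. Then there are orthonormal vectors $r_1,\dots,r_M$ with $r_l-h_l\perp W_l$ for all $l$.*

*Proof.* We use induction on $M$. Projecting onto $W_1$, we may assume that all $h_l$ lie in $W_1$. Choose a unit vector $z\perp W_1$.

Let $G$ be the Gram matrix of the $h_l$ and put $A=I-G\ge0$. Put $\zeta_l=A_{l1}/\sqrt{A_{11}}$, or $\zeta=0$ if $A_{11}=0$. Then $A-\zeta\zeta^T$ is positive semidefinite with zero first row. The vectors $h_l'=h_l+\zeta_lz$ have Gram matrix $I-(A-\zeta\zeta^T)$. So they are contractive, and $r_1=h_1'$ is a unit vector orthogonal to the others.

Apply the induction hypothesis in $r_1^\perp$ to $h_2',\dots,h_M'$ and the projections of $W_2,\dots,W_M$. The resulting differences $r_l-h_l'$ lie in $r_1^\perp$ and are orthogonal to the projection of $W_l$. They are therefore orthogonal to $W_l$, as is $h_l'-h_l$. ∎

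**Theorem 4.** *In the game of Section 4.2, put*

$$v_n=\frac{\sqrt{(n-1)(n-2)}}{n}.$$

*(a) If $v<v_n$, no optimal tactic exists for $q$ in some neighbourhood of each vertex of the simplex.*

*(b) If $v>v_n$ and $N\ge n(n-2)+2$, an optimal tactic that is linear of type 1 exists if and only if $q$ is not uniform. The same holds for type 2.*

*Proof.* (a) At the vertex $q_i=1$, equations (1) force $u_{ij}=-\lambda$ for all $j\ne i$. Let $\Pi$ be the projection onto $V_i$. Contractivity gives $\sum_j|\Pi r_{ij}|^2\le\dim V_i=n-2$. By (5) and the Cauchy–Schwarz inequality,

$$(n-1)\lambda\le v\sum_{j\ne i}|\Pi r_{ij}|\le v\sqrt{(n-1)(n-2)},$$

so $v\ge v_n$. The unitary group is compact, so the set of $q$ admitting an optimal tactic is closed. This proves (a).

(b) Uniform $q$ is excluded by Proposition 1. For any other $q$, take the strategy of that proposition with $\eta$ so small that $(\lambda+\eta)\sqrt{(n-1)/(n-2)}\le v$. This is possible because $v>v_n$. For $i<j$ put

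$$h_{ij}=\frac{u_{ij}w_{ij}-u_{ji}w_{ji}}{v}.$$

Then $v\langle h_{ij},w_{ij}\rangle=u_{ij}$ and $v\langle-h_{ij},w_{ji}\rangle=u_{ji}$.

The Gram matrix of each simplex $(w_{ij})_{j\ne i}$ has norm $(n-1)/(n-2)$, and different simplices are orthogonal. For real $\xi_{ij}$ it follows that

$$\Big|\sum_{i<j}\xi_{ij}h_{ij}\Big|^2\le\frac{n-1}{(n-2)v^2}\sum_{i<j}\xi_{ij}^2\,(u_{ij}^2+u_{ji}^2)\le\sum_{i<j}\xi_{ij}^2 .$$

Thus the $h_{ij}$ are contractive.

Enumerate the pairs, beginning with $\{0,1\},\dots,\{0,n-1\}$. Let $W_l$ be spanned by the vectors $w_{ij}$ and $w_{ji}$ of the pairs numbered $l$ or later. If $d_i(l)$ of those pairs contain food $i$, then

$$\dim W_l\le\sigma_l:=\sum_i\min\big(d_i(l),\,n-2\big).$$

We have $\sigma_1=\sigma_2=n(n-2)$. Every pair after the first contains a food that occurred in an earlier pair, so its removal lowers the sum by at least one. Hence $\dim W_l\le n(n-2)+2-l\le N-l$.

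Lemma 2 gives orthonormal vectors $r_{ij}$ having the same inner products with $w_{ij}$ and $w_{ji}$ as the $h_{ij}$. Since $N>\binom n2$, they come from a tactic. By (5), this tactic realises the chosen strategy. ∎

## 7 Conclusions

The conclusion drawn from samples in [1] is correct: the entangled game always has a transitive optimal strategy. This remains true for all visibilities above the sharp threshold $\sqrt2/3$. Outside the three segments forming $E$, the cat can even follow one strict ranking in every context, preferring the foods that Nature selects less often.

On $E$ such a ranking is impossible. Where the two equal frequencies lie in $(\frac14,\frac13]$, a cat with complete type 1 preferences can balance its diet, but only through a cycle. Apart from the centre, this obstruction comes from having a single qubit. Theorem 4 with $n=3$ and $N=5$ shows that it disappears when the players share two EPR pairs. For every $n$, the model with $N\ge n(n-2)+2$ and $v>v_n$ admits a linear optimal strategy at exactly the same frequencies as the classical game.

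We have not determined the full boundaries of the regions admitting optimal cycles. For $n\ge4$, we also leave open whether Theorem 4(b) holds for the two smallest values, $N=n(n-2)$ and $N=n(n-2)+1$.
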